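# Categories with families and split type-categories: a pointwise proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahrens, Lumsdaine and Voevodsky proved two comparison theorems in univalent foundations. Categories with families (CwFs) are equivalent to split type-categories, and representable maps of presheaves on a category are equivalent to CwF structures on its Rezk completion. We give short, complete proofs of both. The main observation is that substitution on terms can be removed from a CwF and replaced by a single implication. The first theorem can then be proved one context at a time, with univalence applied only to bare sets.

## 1. Introduction

For a category $\mathcal C$, let $\mathsf{cwf}(\mathcal C)$, $\mathsf{splty}(\mathcal C)$ and $\mathsf{rep}(\mathcal C)$ be the types of CwF structures, split type-category structures and representable maps of presheaves on $\mathcal C$. The main results of Ahrens, Lumsdaine and Voevodsky [ALV] are the following.

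**Theorem A.** *Assume univalence. For every category $\mathcal C$ there is an equivalence $\mathsf{cwf}(\mathcal C)\simeq\mathsf{splty}(\mathcal C)$ that leaves types, context extensions and projections unchanged.*

**Theorem B.** *Assume univalence. Restriction along a weak equivalence $F:\mathcal C\to\mathcal D$ is an equivalence $\mathsf{rep}(\mathcal D)\simeq\mathsf{rep}(\mathcal C)$. If $\mathcal D$ is univalent, the forgetful map $\mathsf{cwf}(\mathcal D)\to\mathsf{rep}(\mathcal D)$ is an equivalence. In particular, for the Rezk completion,*
$$\mathsf{rep}(\mathcal C)\simeq\mathsf{cwf}(\mathsf{RC}(\mathcal C)).$$

### Known proofs

We know of two approaches to the comparison in Theorem A.

The first builds a presheaf of sections. Hofmann [H, §§3.1–3.2] sketches the constructions. In [ALV, §3] they are shown to give an equivalence of types, with the details left to a Coq development. The costly direction starts from a split type-category. One makes the sections into a presheaf, proves that a diagonal is a universal element, and identifies every other compatible term structure with this one.

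The second treats terms as coalgebras. Sattler [S] uses comonadicity. Coraglia and Emmenegger [CE] use the structure–semantics adjunction and obtain a more general biequivalence. These results compare categories or 2-categories of models. See [ALN] for a survey.

The only earlier proof of Theorem B known to us is that of [ALV, §§4–5]. It develops relative universes and transfers them along squares of functors that commute up to isomorphism.

### What is new

In a CwF, a map $h:\Delta\to\Gamma.A$ consists of a map $\Delta\to\Gamma$ and a term $\tau(h)$. We keep the function $\tau$ and forget substitution on terms. We call what remains a *labelling*. It has no functor laws and no naturality conditions, and its components at different $\Delta$ are unrelated. The forgotten structure is equivalent to the implication
$$\tau(h)=\tau(k)\ \Longrightarrow\ \tau(hg)=\tau(kg).$$

This reduces the costly direction to a fact about functions between sets. It also gives a sharper statement that needs no univalence: a CwF structure is exactly a split type-category structure together with a renaming of each of its sets of sections (Theorem 4).

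For Theorem B we observe that restriction preserves and reflects representability of a single presheaf, and apply this to fibres. No transfer theory is needed.

We use no result of [ALV]. Section 5 compares the proofs step by step and credits the ideas we borrow.

## 2. Setting and definitions

We work in the type theory of [ALV]: intensional type theory with function extensionality, propositional truncation and two universes. We use no choice, quotients or resizing. "There exists" is truncated. $\mathsf{Set}$ is the type of sets in the smaller universe, and we call these sets *small*.

A category has an arbitrary type of objects and small hom-sets. It is *univalent* if the canonical map from identities of objects to isomorphisms is an equivalence. A *weak equivalence* is a fully faithful, essentially surjective functor. The Rezk completion is a univalent category $\mathsf{RC}(\mathcal C)$ with a weak equivalence from $\mathcal C$ [AKS]. We compose from right to left and write $y$ for the Yoneda embedding.

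We use the Yoneda lemma and two standard facts about pullbacks. A square of presheaves is a pullback exactly when it is so pointwise. A commutative square of sets is a pullback exactly when it induces bijections between the fibres of its vertical maps.

For Theorem A, univalence is needed only in this form:

**(U)** For each small set $S$, the type $\sum_{T:\mathsf{Set}}(S\simeq T)$ is contractible.

### The structures

Let $p:\mathsf{Tm}\to\mathsf{Ty}$ be a map of presheaves on $\mathcal C$, and let $A\in\mathsf{Ty}(\Gamma)$. A *representation of the fibre over $A$* is an object $\Gamma.A$, a map $\pi_A:\Gamma.A\to\Gamma$ and an element $\mathsf{te}_A\in\mathsf{Tm}(\Gamma.A)$ such that
$$
\begin{array}{ccc}
y(\Gamma.A)&\xrightarrow{\ \mathsf{te}_A\ }&\mathsf{Tm}\\
{\scriptstyle y\pi_A}\big\downarrow&&\big\downarrow{\scriptstyle p}\\
y\Gamma&\xrightarrow{\ \ A\ \ }&\mathsf{Ty}
\end{array}\tag{1}
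$$
commutes and is a pullback. A *CwF structure* is a map $p$ with a chosen representation of each fibre. The map $p$ is *representable* if for each fibre there exists a representation.

An *object extension structure* $X$ is a presheaf $\mathsf{Ty}$ together with an object $\Gamma.A$ and a map $\pi_A:\Gamma.A\to\Gamma$ for each $A\in\mathsf{Ty}(\Gamma)$. A *term structure* over $X$ is the remaining data $(\mathsf{Tm},p,\mathsf{te})$ of a CwF structure.

A *$q$-structure* over $X$ gives, for each $f:\Delta\to\Gamma$ and $A\in\mathsf{Ty}(\Gamma)$, a map $q(f,A):\Delta.f^*A\to\Gamma.A$ exhibiting $\pi_{f^*A}$ as a pullback of $\pi_A$ along $f$. These maps must satisfy
$$q(1,A)=\kappa,\qquad q(fg,A)=q(f,A)\,q(g,f^*A)\,\kappa. \tag{2}$$
Here $\kappa$ denotes the isomorphism of extensions induced by the relevant equality in $\mathsf{Ty}$. A *split type-category structure* is an object extension structure with a $q$-structure.

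These are Definitions 3.1, 3.3 and 5.1 of [ALV], up to reordering components and distributing $\prod$ over $\sum$. Thus
$$\mathsf{cwf}(\mathcal C)\simeq\sum_X\mathsf{tmstr}(X),\qquad \mathsf{splty}(\mathcal C)\simeq\sum_X\mathsf{qmor}(X),\tag{3}$$
where $\mathsf{tmstr}(X)$ and $\mathsf{qmor}(X)$ are the types of term structures and $q$-structures.

### Notation

For $f:\Delta\to\Gamma$ and $A\in\mathsf{Ty}(\Gamma)$, let
$$L_A(f)=\{h:\Delta\to\Gamma.A\mid\pi_Ah=f\}$$
be the set of lifts of $f$. The set of *sections* at $\Delta$ is
$$S(\Delta)=\sum_{B\in\mathsf{Ty}(\Delta)}L_B(1_\Delta),$$
with first projection $\mathrm{pr}:S(\Delta)\to\mathsf{Ty}(\Delta)$. It is small and depends only on $X$.

As usual (compare [ALN, §4.1]), we index $q$ by the arrows of the category of elements of $\mathsf{Ty}$. Write $f:B\to A$ when $f^*A=B$, and put $q_f=q(f,A)\kappa:\Delta.B\to\Gamma.A$. Since $\sum_B(f^*A=B)$ is contractible, giving the maps $q_f$ is equivalent to giving the maps $q(f,A)$. For the same reason, a condition on $q_f$ need only be checked when $B$ is $f^*A$. Moving $\kappa$ to the other side in (2), the axioms become:

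- **(Q1)** $\pi_Aq_f=f\pi_B$.
- **(Q2)** $q_1=1$ and $q_{fg}=q_fq_g$.
- **(Q3)** For every $g:\Theta\to\Delta$, composition with $q_f$ is a bijection $L_B(g)\to L_A(fg)$.

Condition (Q3) is the universal property of the pullback, written out.

## 3. Proof of Theorem A

Fix an object extension structure $X$. The three lemmas below do not use univalence.

**Definition.** A *labelling at $\Delta$* consists of a small set $T(\Delta)$, a function $p:T(\Delta)\to\mathsf{Ty}(\Delta)$, and a function $\tau_A:\mathcal C(\Delta,\Gamma.A)\to T(\Delta)$ for every $\Gamma$ and $A\in\mathsf{Ty}(\Gamma)$, such that:

**(L)** For each $f:\Delta\to\Gamma$, the function $\tau_A$ maps $L_A(f)$ bijectively onto $p^{-1}(f^*A)$.

A *labelling* is a labelling at every $\Delta$. A map into an extension $\Gamma.A$ will always come with its $\Gamma$ and $A$, so we drop the subscript and call $\tau(h)$ the *label* of $h$.

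A labelling is *stable* if, for all $h:\Delta\to\Gamma.A$, $k:\Delta\to\Gamma'.A'$ and $g:\Theta\to\Delta$,
$$\tau(h)=\tau(k)\ \Longrightarrow\ \tau(hg)=\tau(kg).$$
It is *invariant* under a $q$-structure if, for all $f:B\to A$ and all maps $h$ into the extension by $B$,
$$\tau(q_fh)=\tau(h).$$
Both conditions are propositions.

**Lemma 1.** *Term structures are equivalent to stable labellings.*

*Proof.* By Yoneda, $\mathsf{te}_A$ amounts to a natural map $\tau_A:y(\Gamma.A)\to\mathsf{Tm}$, namely $\tau_A(h)=h^*\mathsf{te}_A$. Square (1) commutes and is a pullback exactly when (L) holds at every $\Delta$. So a term structure is a labelling together with operations $g^*$ that make $T$ a presheaf, make $p$ natural, and satisfy
$$g^*\tau(h)=\tau(hg).\tag{4}$$

By (L) with $f=1$, each $t\in T(\Delta)$ is the label of a unique section $s_t$ of $\pi_{p(t)}$. Hence (4) forces $g^*t=\tau(s_tg)$. The operations so defined satisfy (4) if the labelling is stable, and conversely (4) implies stability.

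The remaining laws follow from (4), because every element of $T(\Delta)$ is a label:
$$
\begin{aligned}
1^*\tau(h)&=\tau(h),\\
(gg')^*\tau(h)&=\tau(hgg')=g'^*g^*\tau(h),\\
p(g^*\tau(h))&=(\pi_Ahg)^*A=g^*p(\tau(h)).
\end{aligned}
$$
So the extra data form a proposition equivalent to stability. ∎

**Lemma 2.** *A labelling is invariant under at most one $q$-structure. A stable labelling is invariant under exactly one.*

*Proof.* Let $f:B\to A$, with $B\in\mathsf{Ty}(\Delta)$. The label $\tau(1_{\Delta.B})$ lies over $\pi_B^*B=(f\pi_B)^*A$. By (L), there is a unique map $q_f$ with
$$\pi_Aq_f=f\pi_B,\qquad\tau(q_f)=\tau(1_{\Delta.B}).\tag{5}$$
Invariance and (Q1) force (5), which proves uniqueness.

Now suppose the labelling is stable, and define $q_f$ by (5). The first equation is (Q1). Stability turns the second into invariance.

For (Q2), the identity satisfies the equations defining $q_1$. The composite $q_fq_g$ satisfies those defining $q_{fg}$, by (Q1) and $\tau(q_fq_g)=\tau(q_g)=\tau(1)$.

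For (Q3), $\tau$ maps both $L_B(g)$ and $L_A(fg)$ bijectively onto $p^{-1}(g^*B)$. By invariance, composition with $q_f$ commutes with these bijections, so it is a bijection. ∎

**Lemma 3.** *Fix a $q$-structure. The type of invariant labellings is equivalent to*
$$\prod_\Delta\ \sum_{T:\mathsf{Set}}\big(S(\Delta)\simeq T\big),$$
*and every invariant labelling is stable.*

*Proof.* Both (L) and invariance involve only maps with a common domain $\Delta$. We may therefore prove the equivalence for one $\Delta$ at a time.

Every $h:\Delta\to\Gamma.A$ factors uniquely as
$$h=q_fs,\qquad (B,s)\in S(\Delta),\quad f:B\to A.$$
Indeed, (Q1) forces $f=\pi_Ah$ and hence $B=f^*A$, and then (Q3) with $g=1$ gives a unique $s$. Put $N(h)=(B,s)$. By construction, $N$ maps $L_A(f)$ bijectively onto $\mathrm{pr}^{-1}(f^*A)$. By (Q2) and uniqueness, $N$ fixes sections, and $N(q_{f'}h)=N(h)$ for every $f':A\to A'$.

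It follows that, for any set $T$, the assignment $\sigma\mapsto\sigma N$ is a bijection from functions $\sigma:S(\Delta)\to T$ to invariant families of functions $\tau_A:\mathcal C(\Delta,\Gamma.A)\to T$. Its inverse is restriction to sections, since $\tau(q_fs)=\tau(s)$.

For $\tau=\sigma N$, condition (L) says that $\sigma$ maps each $\mathrm{pr}^{-1}(f^*A)$ bijectively onto $p^{-1}(f^*A)$. This covers all fibres, since $B=1^*B$. So (L) says exactly that $\sigma$ is a bijection and $p=\mathrm{pr}\circ\sigma^{-1}$. An invariant labelling at $\Delta$ therefore amounts to a set $T$ and a bijection $\sigma:S(\Delta)\simeq T$.

Finally, if $h=q_fs$ as above, invariance gives $\tau(hg)=\tau(sg)$. For fixed $g$, this depends only on $(B,s)=\sigma^{-1}\tau(h)$. That is stability. ∎

**Theorem 4** (without univalence). *For every object extension structure $X$,*
$$\mathsf{tmstr}(X)\ \simeq\ \mathsf{qmor}(X)\times\prod_\Delta\ \sum_{T:\mathsf{Set}}\big(S(\Delta)\simeq T\big).$$

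*Proof.* For a labelling $\tau$, the type $\sum_q(\tau\text{ is invariant under }q)$ is a proposition by Lemma 2. It is equivalent to stability by Lemmas 2 and 3. So Lemma 1 gives
$$\mathsf{tmstr}(X)\ \simeq\ \sum_\tau\sum_q(\tau\text{ is invariant under }q).$$
Exchange the sums and apply Lemma 3. ∎

**Proof of Theorem A.** By (U), the second factor in Theorem 4 is contractible. Hence $\mathsf{tmstr}(X)\simeq\mathsf{qmor}(X)$. Sum over $X$ and use (3). ∎

**The maps are the expected ones.** Problem 3.16 of [ALV] also prescribes the two maps of the equivalence, and ours agree with them.

In one direction, (5) defines $q(f,A)$ as the lift of $f\pi_{f^*A}$ with $q(f,A)^*\mathsf{te}_A=\mathsf{te}_{f^*A}$. This is their Construction 3.13.

In the other direction, take $T=S(\Delta)$ and $\sigma=1$, so that $\tau=N$. Then $g^*(B,s)=N(sg)$ is the pullback of the section $s$, and $\mathsf{te}_A=N(1_{\Gamma.A})$ is the diagonal. This is their Construction 3.15. Neither map needs univalence for its definition.

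Theorem 4 also describes exactly what happens without univalence. In the set-theoretic counterexample of [ALV, Example 3.20], its second factor is the collection of all singleton sets.

## 4. Proof of Theorem B

Assume univalence. Let $F:\mathcal C\to\mathcal D$ be a weak equivalence, and let $F^*$ be restriction of presheaves along $F$. Since $F$ is fully faithful,
$$F^*y(Fc)\cong yc.\tag{6}$$

The next lemma is a special case of [AKS, Theorem 8.4], and [ALV] takes it as known. For completeness we prove it, using the standard formula for right Kan extension.

**Lemma 5.** *$F^*$ is an equivalence of presheaf categories.*

*Proof.* For a presheaf $P$ on $\mathcal C$, put $RP(d)=\mathrm{Hom}(F^*yd,P)$. By (6) and Yoneda, evaluation at $1_{Fc}$ is a bijection $\varepsilon_c:RP(Fc)\to P(c)$, natural in $c$ and $P$.

For a presheaf $Q$ on $\mathcal D$, define $\eta_d:Q(d)\to RF^*Q(d)$ by $\eta_d(x)(u)=u^*x$. This is natural in $d$ and $Q$. We have $\varepsilon_c\eta_{Fc}=1$, so $\eta$ is bijective at $Fc$, and hence at every object isomorphic to $Fc$. Being bijective is a proposition, so essential surjectivity makes $\eta$ bijective everywhere. Thus $R$ is inverse to $F^*$ up to natural isomorphism.

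If the objects of $\mathcal C$ form a large type, we must also make $RP(d)$ small. There exists a bijection from $RP(d)$ to some small set $P(c)$. Contractibility is a proposition, so (U) shows that $\sum_{T:\mathsf{Set}}(RP(d)\simeq T)$ is contractible. Replace $RP(d)$ by the set at its centre. ∎

Call a presheaf $Q$ *representable* if there exist an object $Z$ and an isomorphism $yZ\cong Q$. For $p:\mathsf{Tm}\to\mathsf{Ty}$ and $A\in\mathsf{Ty}(\Gamma)$, let $p_A$ be the pullback $y\Gamma\times_{\mathsf{Ty}}\mathsf{Tm}$:
$$p_A(\Delta)=\{(f:\Delta\to\Gamma,\ t\in\mathsf{Tm}(\Delta))\mid p(t)=f^*A\}.$$
By Yoneda, the type of representations of the fibre over $A$ is equivalent to $\sum_Z(yZ\cong p_A)$. So $p$ is representable exactly when every $p_A$ is.

**Lemma 6.** *A map $p$ of presheaves on $\mathcal D$ is representable if and only if $F^*p$ is.*

*Proof.* For any presheaf $Q$ on $\mathcal D$,
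$$\exists d\,(yd\cong Q)\iff\exists c\,(y(Fc)\cong Q)\iff\exists c\,(yc\cong F^*Q).$$
The first step is essential surjectivity of $F$. The second is (6) together with full faithfulness of $F^*$.

For $A\in\mathsf{Ty}(Fc)$, the map $(f,t)\mapsto(Ff,t)$ is an isomorphism $(F^*p)_A\cong F^*(p_A)$, since $F$ is fully faithful. So $F^*p$ is representable exactly when $p_A$ is representable for all $c$ and all $A\in\mathsf{Ty}(Fc)$.

These fibres suffice. Given $A\in\mathsf{Ty}(d)$, representability of $p_A$ is a proposition, so we may take an isomorphism $i:Fc\to d$. Then $(f,t)\mapsto(if,t)$ is an isomorphism $p_{i^*A}\cong p_A$. ∎

**Proof of Theorem B.** Functor categories into a univalent category are univalent [AKS, Theorem 4.5], so isomorphic presheaves are equal. By Lemma 5, $F^*$ is therefore an equivalence on types of presheaves, as well as a bijection on hom-sets. Hence it is an equivalence on the types of triples $(\mathsf{Tm},\mathsf{Ty},p)$. By Lemma 6 it restricts to $\mathsf{rep}(\mathcal D)\simeq\mathsf{rep}(\mathcal C)$.

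Suppose $\mathcal D$ is univalent. Given one representation $yZ_0\cong p_A$, we have
$$\sum_Z(yZ\cong p_A)\ \simeq\ \sum_Z(Z\cong Z_0)\ \simeq\ \sum_Z(Z=Z_0),$$
which is contractible. So the type of representations of a fibre is a proposition, and truncating it changes nothing. Hence $\mathsf{cwf}(\mathcal D)\to\mathsf{rep}(\mathcal D)$ is an equivalence.

For the last claim, take $\mathcal D=\mathsf{RC}(\mathcal C)$. ∎

**The rest of the summary diagram of [ALV].** A *universe relative to $y$* is a map of presheaves $p:\mathsf{Tm}\to\mathsf{Ty}$ with a chosen pullback square of shape (1) for every map $y\Gamma\to\mathsf{Ty}$. A *weak* relative universe asks only that such squares exist. Replacing maps out of representables by elements identifies these two types with $\mathsf{cwf}(\mathcal C)$ and $\mathsf{rep}(\mathcal C)$, compatibly with forgetting the choices.

For univalent $\mathcal D$, the transfer of CwF structures along $F$ is the composite
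$$\mathsf{cwf}(\mathcal C)\to\mathsf{rep}(\mathcal C)\simeq\mathsf{rep}(\mathcal D)\simeq\mathsf{cwf}(\mathcal D).$$
It is the unique map that commutes with the forgetful maps and the middle equivalence. This supplies every arrow of the diagram in [ALV, §1], and the diagram commutes by construction.

## 5. Comparison and credit

The table lists the main obligations of the proofs in [ALV] and what replaces each of them.

| Obligation in [ALV] | Here |
|---|---|
| Show that pulling back sections is functorial | The unit and associativity laws of $\mathcal C$, through (4) |
| Construct the diagonal into $\Gamma.A.\pi_A^*A$ and prove it universal | The generic term is $\tau(1)$, and its universal property is (L). No iterated extension is needed. |
| Show that the diagonals are compatible with $q$ | The case $h=1$ of invariance |
| Identify any two compatible term structures, including their presheaves, typing maps and generic terms | Statement (U), applied to one set at each context |
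| Transfer relative universes in both directions across a square of functors | Lemma 6 |

Unlike the approaches of [S] and [CE], our proof of Theorem A needs no adjunctions, comonads or morphisms of models, and it yields the equivalence of types directly.

Several ingredients are borrowed. Terms as sections is classical [H]. The factorization $h=q_fs$ and the identity $N(q_fh)=N(h)$ appear for C-systems in Voevodsky [V, §2], who credits the operation to Cartmell. Projecting a type of compatible pairs in two ways is the device of [ALV], and invariance is a pointwise form of their compatibility relation. Uniqueness of representing objects in a univalent category is standard [AKS]. Our contribution is to pair $q$-structures with labellings, from which substitution has been removed. This is what makes the argument pointwise and gives Theorem 4.

We do not reprove the auxiliary transfer results of [ALV, §4] for arbitrary fully faithful functors, which Theorems A and B no longer need, or the more general results of [CE]. The proofs above have not been machine-checked.

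## References

- **[AKS]** B. Ahrens, K. Kapulkin, M. Shulman. *Univalent categories and the Rezk completion.* Mathematical Structures in Computer Science 25 (2015). arXiv:1303.0584.
- **[ALN]** B. Ahrens, P. L. Lumsdaine, P. R. North. *Comparing semantic frameworks for dependently-sorted algebraic theories.* APLAS 2024. arXiv:2412.19946.
- **[ALV]** B. Ahrens, P. L. Lumsdaine, V. Voevodsky. *Categorical structures for type theory in univalent foundations.* Logical Methods in Computer Science 14(3:18) (2018). arXiv:1705.04310.
- **[CE]** G. Coraglia, J. Emmenegger. *A 2-categorical analysis of context comprehension.* 2024. arXiv:2403.03085.
- **[H]** M. Hofmann. *Syntax and semantics of dependent types.* In Semantics and Logics of Computation, Cambridge University Press, 1997.
- **[S]** C. Sattler. *Thoughts on the glueing construction for categories with families.* Note, https://www.cse.chalmers.se/~sattler/docs/glue-cwf.pdf.
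- **[V]** V. Voevodsky. *Subsystems and regular quotients of C-systems.* arXiv:1406.7413.
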